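\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main1}{Main Theorem I}
\newtheorem*{main2}{Main Theorem II}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newtheorem*{ex*}{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathbf{Vec}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\newcommand{\sur}{s_{\mathrm{sur}}}
\newcommand{\fl}{s_{\mathrm{flat}}}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pstr}{pstr}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\codim}{codim}
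\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Universality with optimal exponent]{Universality of high-strength tensors in every characteristic, with optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Danelon, Draisma and Eggermont proved that, in characteristic zero, a sufficiently nondegenerate element of a polynomial functor $P$ specialises to every element of $P(K^n)$. They give no bound. We prove universality over algebraically closed fields of every characteristic, and show that a strength of $(1+O(1/n))(\dim P(K^n)-\dim P(K^{n-1}))$, measured on polarisations, suffices. The specialisation map is then also flat. The order of this bound is optimal, and for irreducible functors of at least cubic growth its leading term is the threshold for flatness. For forms of degree $d\geq3$ in characteristic zero, the threshold for flatness in terms of the usual strength is $n^{d-1}/(d-1)!+O(n^{d-2})$.
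\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field, of any characteristic, and $P$ is a nonzero polynomial functor over $K$ with $P(\{0\})=\{0\}$. A tensor $f\in P(V)$ and an integer $n\geq1$ determine the \emph{specialisation map}
\[
\Phi_{f,n}\colon\Hom(V,K^n)\to P(K^n),\qquad \phi\mapsto P(\phi)f.
\]
The dimension $D(n):=\dim P(K^n)$ of its target is a polynomial in $n$. We denote the degree of this polynomial by $\delta$ and put
\[
\Delta(n):=D(n)-D(n-1).
\]
In characteristic zero, $\delta$ is the degree of $P$; in positive characteristic it can be smaller. All constants, including those implied by $O(\cdot)$ and $\Theta(\cdot)$, depend only on $P$.

\begin{ex*}
If $P=S^d$, then $\Phi_{f,n}$ is surjective when every form of degree $d$ in $n$ variables arises from $f$ by a linear substitution. Here $\delta=d$ and $\Delta(n)=\binom{n+d-2}{d-1}$.
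\end{ex*}

In characteristic zero, Bik, Danelon, Draisma and Eggermont \cite[Theorem 2.5.2 and Corollary 2.5.4]{BDDE} showed that $\Phi_{f,n}$ is surjective unless $f$ comes from one of finitely many smaller functors. For irreducible $P$, this means that all tensors of sufficiently high strength are universal. They do not determine how high the strength must be, and they leave the case of positive characteristic open \cite[Remark 2.9.2]{BDDE}.

We address both points. The functor $P$ attaches to $f$ certain multilinear forms on $V^*$, possibly twisted by Frobenius, which we call polarisations. The \emph{polarised strength} $\pstr(f)$ is the least $c+s$ such that one of them has partition rank $s$ on a subspace of codimension $c$; a polarisation with a single argument is counted only if it is zero. Precise definitions are in \S\ref{ss:pol} and \S\ref{ss:pstr}.

\begin{main1}[Theorem~\ref{thm:I}]
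There is a constant $C$ such that $\Phi_{f,n}$ is flat and surjective for all $n$, $V$ and $f\in P(V)$ with
\[
\pstr(f)\geq\Delta(n)+Cn^{\delta-2}.
\]
\end{main1}

This gives the following dichotomy, and shows that the hypothesis on the characteristic in \cite[Theorem 3.2.1]{BDDE} can be removed, which answers a question raised there.

\begin{cor*}[Corollary~\ref{cor:dich}]
Consider a property of tensors that is preserved by all the maps $P(\phi)$. If it fails for some element of $P(K^n)$, then all tensors with the property have polarised strength less than $\Delta(n)+Cn^{\delta-2}$, and they lie in a proper closed subset of $P$.
\end{cor*}

In characteristic zero the bound can also be expressed in terms of the strength used in \cite{BDDE}; see Corollary~\ref{cor:zero}. For $S^d$ and $\Wedge^d$, and for every Schur functor of rectangular shape, strength $\Delta(n)+O(n^{d-2})$ suffices.

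Our second theorem says how close these bounds are to the truth. Let $\sur(n)$ be the least integer $s\geq0$ such that $\pstr(f)\geq s$ forces $\Phi_{f,n}$ to be surjective, and define $\fl(n)$ in the same way for flatness.

\begin{main2}[Theorem~\ref{thm:II}]
If $\delta\geq2$, then $\sur(n)$ and $\fl(n)$ are both $\Theta(n^{\delta-1})$. If $P$ is irreducible and $\delta\geq3$, then
\[
\fl(n)=\Delta(n)+O(n^{\delta-2})\qquad\text{and}\qquad
\Delta(n)/\delta-O(n^{\delta-2})\leq\sur(n)\leq\fl(n).
\]
\end{main2}

So the exponent is optimal for surjectivity, and the leading constant is optimal for flatness. We do not determine the leading constant for surjectivity alone, where a factor $\delta$ remains; see Question~\ref{q:const}.

\medskip

The closest earlier results concern special functors. Kazhdan and Ziegler \cite[Theorem 1.4]{KZ} proved surjectivity and flatness for polynomials, and for tuples of them, in every characteristic, with a bound polynomial in $n$. The idea of measuring a polynomial by the rank of its polarisation appears in their statement. Their argument treats all coefficients of $P(\phi)f$ at once, and so requires a rank at least of order $n^d$. For $S^d$ in characteristic $0$ or $>d$, Bik, Draisma and Eggermont \cite[\S2]{BDE} obtained a bound with the same leading term as ours, but with the weaker conclusion that $\Phi_{f,n}$ is dominant; they also treat alternating and ordinary tensors.

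For smooth complex hypersurfaces in a number of variables of order $n^{d-1}$, Starr \cite{St} and Beheshti and Riedl \cite{BR} control linear sections and Fano schemes. Combined with linear bounds for strength in terms of the singular locus \cite{Sch,KLP,BL}, their work gives the exponent $d-1$ for surjectivity in the case of one complex form, with a larger constant. For ordinary tensors of order three, a related quadratic bound is due to Chen and Ye \cite{CY}. For general functors, see \cite{BDS} for the structure of closed subsets in positive characteristic, and \cite[\S4]{DS} for a qualitative criterion for universality in terms of strength.

We study the fibre $\Phi_{f,n}^{-1}(0)$ one vector at a time, as is customary for linear spaces on hypersurfaces \cite{HMP,St,BR}. The main point is that along a component of this fibre, the number of conditions on the next vector never decreases. If the component is too large, then at some step this number increases by only $O(n^{\delta-2})$. Near that step the component fills a \emph{linear} space up to codimension $O(n^{\delta-2})$. On this linear space we use Taylor expansion at a smooth point, a technique of \cite{Sch,KLP,CM}. The constant factors lost in that expansion therefore affect only the error term.

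\subsection*{Structure of the paper}
Polarised strength is defined in \S\ref{sec:def}, which also contains the full statements of our results. The two main theorems are proved in \S\ref{sec:I} and \S\ref{sec:II}. Examples and the remaining question are in \S\ref{sec:ex}.

\section{Definitions and main results}\label{sec:def}

Write $p=\cha K$. A \emph{characteristic power} is one of $1,p,p^2,\ldots$ if $p>0$, and is $1$ if $p=0$. Vector spaces are finite-dimensional, closed sets carry their reduced structure, and $[n]=\{1,\ldots,n\}$.

\subsection{Polynomial functors and their growth}\label{ss:growth}

Let $\Vec$ be the category of vector spaces over $K$. We fix a nonzero functor $P\colon\Vec\to\Vec$ for which the maps $\phi\mapsto P(\phi)$ are polynomial of bounded degree, and let $d$ be the largest degree that occurs. We assume that $P$ is \emph{pure}, that is, $P(\{0\})=\{0\}$.

Under the diagonal matrices, $P(K^n)$ is a sum of weight spaces. The weights are nonzero vectors in $\mathbb{Z}_{\geq0}^n$ with sum at most $d$. For $S\subseteq[n]$, let $P(K^n)_S$ be the sum of the weight spaces whose weight has support $S$. The projection $K^n\to K^S$ identifies $P(K^n)_S$ with $P(K^S)_S$, so its dimension $\omega_{|S|}$ depends only on $|S|$. Hence
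\[
D(n)=\sum_{m=1}^{\delta}\omega_m\binom nm,\qquad
\Delta(n)=\sum_{m=1}^{\delta}\omega_m\binom{n-1}{m-1}\quad(n\geq1),
\]
where $\delta\leq d$ is the largest size of the support of a weight. We set $\Delta(0):=0$. The function $\Delta$ is nondecreasing. If $\delta\geq2$, then for $n\geq1$ we have
\begin{equation}\label{eq:growth}
\Delta(n)=\delta D(n)/n+O(n^{\delta-2}),\qquad \Delta(n)-\Delta(n-1)=O(n^{\delta-2}).
\end{equation}
By inclusion and exclusion, $\Delta(n+1)-\Delta(n)$ is the total dimension of the spaces $P(K^{n+1})_S$ for which $S$ contains two prescribed indices.

\subsection{Polarisations}\label{ss:pol}

For $V\in\Vec$ we write $E:=V^*$ and identify $\Hom(V,K^k)$ with $E^k=E\otimes K^k$. Let $Q$ be the largest characteristic power that is at most $d$. Let $A(k)$ be the space of polynomials on $P(K^k)$ spanned by the $a^q$, where $a\in P(K^k)^*$ and $q\leq Q$ is a characteristic power. In characteristic zero, $Q=1$ and $A(k)=P(K^k)^*$.

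For $a\in A(k)$ and $f\in P(V)$, define a polynomial on $E^k$ by
\[
a_f(u_1,\ldots,u_k):=a(P(u)f).
\]
These polynomials determine $a$, since $a_f(\id)=a(f)$ for $V=K^k$. We therefore regard $a$ as an expression in $k$ vector variables. Substituting linear combinations of $j$ new variables for the $u_i$ gives an element of $A(j)$, namely the pullback of $a$ along a map $P(K^j)\to P(K^k)$. The multihomogeneous components of $a$ in the $u_i$ are its weight components, and they lie in $A(k)$. Each nonzero component involves at most $\delta$ of the variables and has total degree at most $Qd\leq d^2$.

For a characteristic power $q$, a polynomial on $E$ is \emph{$q$-linear} if it is the $q$-th power of a linear form. As $K$ is perfect, these are exactly the additive polynomials that are homogeneous of degree $q$. A nonzero additive homogeneous polynomial always has a characteristic power as its degree.

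\begin{de}
A \emph{twisted form of order $m$} on $E$, with exponents $(q_1,\ldots,q_m)$, is a polynomial on $E^m$ that is $q_i$-linear in its $i$-th argument for each $i$. A \emph{polarisation of order $m$} of $P$ is a nonzero multihomogeneous $\ell\in A(m)$ such that every $\ell_f$ is a twisted form of order $m$.
\end{de}

\begin{ex}\label{ex:zero}
In characteristic zero, $\ell_f$ is an element of $T^m(V):=V^{\otimes m}$. The polarisations of order $m$ correspond, via $f\mapsto\ell_f$, to the nonzero linear morphisms $P\to T^m$.
\end{ex}

\begin{ex}\label{ex:sym}
Let $P=S^d$, in any characteristic. Up to a scalar, a multihomogeneous element of $A(m)$ is a characteristic power of the coefficient of one monomial $t_1^{\alpha_1}\cdots t_m^{\alpha_m}$ in $f(t_1v_1+\cdots+t_mv_m)$. The choice $f=x_1\cdots x_d$ shows that it is additive in $v_i$ only if $\alpha_i=1$. So the polarisations have order $d$, and they are the scalar multiples of powers of the usual one.
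\end{ex}

\subsection{Polarised strength}\label{ss:pstr}

\begin{de}
Let $\tau$ be a twisted form of order $m\geq2$ on $E$. Its \emph{partition rank} $\prk(\tau)$ is the least number of terms in an expression of $\tau$ as a sum of products
\[
g\big((v_i)_{i\in S}\big)\,h\big((v_i)_{i\notin S}\big),\qquad\emptyset\neq S\subsetneq[m],
\]
where $g,h$ are twisted forms with the corresponding exponents of $\tau$, and $S$ may vary from term to term. We put
\[
\pstr(\tau):=\min_{E'\subseteq E}\big(\codim E'+\prk(\tau|_{E'})\big),
\]
where $E'$ is a linear subspace and all arguments are restricted to it. If $\tau$ has order $1$, then $\pstr(\tau)$ is $0$ for $\tau=0$ and $\infty$ otherwise. The \emph{polarised strength} $\pstr(f)$ of $f\in P(V)$ is the minimum of $\pstr(\ell_f)$ over all polarisations $\ell$.
\end{de}

Restricting one argument to $E'$ lowers the partition rank by at most $\codim E'$. Hence
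\[
\pstr(\tau)\leq\prk(\tau)\leq m\pstr(\tau)\qquad(m\geq2),
\]
and the distinction between the two invariants matters only for leading constants.

\subsection{Universality in every characteristic}

\begin{thm}[Main Theorem I]\label{thm:I}
There is a constant $C$ such that, for all $n\geq1$, $V\in\Vec$ and $f\in P(V)$, at least one of the following holds.
\begin{enumerate}
\item[(a)] The map $\Phi_{f,n}$ is flat and surjective.
\item[(b)] We have $\ell_f=0$ for some polarisation $\ell$ of order $1$.
\item[(c)] There are a polarisation $\ell$ of order at least $2$ and a subspace $E'\subseteq V^*$ with
\[
\codim E'<\Delta(n)\qquad\text{and}\qquad\prk(\ell_f|_{E'})\leq Cn^{\delta-2}.
\]
\end{enumerate}
In particular, \textup{(a)} holds whenever $\pstr(f)\geq\Delta(n)+Cn^{\delta-2}$.
\end{thm}

The constant can be read off from \eqref{eq:s} and \eqref{eq:final} below. As in \cite{BDDE}, a \emph{subset} $X$ of $P$ is a family of sets $X(V)\subseteq P(V)$ that is preserved by all maps $P(\phi)$, and it is \emph{closed} if these sets are Zariski closed.

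\begin{cor}\label{cor:dich}
Let $X$ be a subset of $P$ with $X(K^n)\neq P(K^n)$. Then every element of every $X(V)$ has polarised strength less than $\Delta(n)+Cn^{\delta-2}$, and $X$ lies in a proper closed subset of $P$. In particular, the only subset of $P$ that is dense in every $P(V)$ is $P$ itself.
\end{cor}

\subsection{Strength in characteristic zero}

Suppose that $p=0$, so that $P$ is a direct sum of Schur functors. Following \cite[Definition 2.2.6]{BDDE}, the \emph{strength} $\str(g)$ of $g\in S_\lambda(V)$ is the least number of terms in an expression $g=\sum_i\alpha_i(g_i\otimes h_i)$. Here $\alpha_i\colon S_{\mu_i}\otimes S_{\nu_i}\to S_\lambda$ is a linear morphism, $\mu_i,\nu_i$ are nonempty partitions, $g_i\in S_{\mu_i}(V)$ and $h_i\in S_{\nu_i}(V)$. Nonzero vectors in $S_{(1)}(V)$ have infinite strength. For $\lambda=(d)$ this is the usual strength of a form. Let $\kappa(\lambda)$ be the number of distinct parts of $\lambda$.

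\begin{cor}\label{cor:zero}
Let $p=0$ and $P=S_{\lambda_1}\oplus\cdots\oplus S_{\lambda_t}$. Let $f=(f_1,\ldots,f_t)\in P(V)$. Then either $\Phi_{f,n}$ is flat and surjective, or for some $\lambda$ there is a nontrivial linear combination $g$ of the $f_i$ with $\lambda_i=\lambda$ such that
\[
\str(g)\leq\kappa(\lambda)\Delta(n)+O(n^{d-2}).
\]
\end{cor}

\begin{re}
In the second case, solve for one of the $f_i$ that occur in $g$. This places $f$ in the image of one of finitely many polynomial transformations. The source of each is obtained from $P$ by deleting a copy of $S_\lambda$ and adding $O(n^{d-1})$ summands of degree less than $|\lambda|$, constants included. So Corollary~\ref{cor:zero} is an effective form of \cite[Theorem 2.5.2]{BDDE}. Its proof does not use the Noetherianity of polynomial functors.
\end{re}

\subsection{Optimality}

\begin{thm}[Main Theorem II]\label{thm:II}\leavevmode
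\begin{enumerate}
\item If $\delta\geq2$, then $\sur(n)$ and $\fl(n)$ are both $\Theta(n^{\delta-1})$ as $n\to\infty$.
\item Suppose that $\delta\geq3$ and that $P$ has no polarisation of order $2$. The second condition is automatic if $P$ is irreducible or a symmetric power. Then
\[
\fl(n)=\Delta(n)+O(n^{\delta-2}),\qquad\Delta(n)/\delta-O(n^{\delta-2})\leq\sur(n)\leq\fl(n).
\]
\item Suppose that $p=0$ and $P=S_\lambda$ with $|\lambda|\geq3$, and define the two thresholds using $\str$ in place of $\pstr$. Then the conclusion of \textup{(1)} holds. If $\lambda$ is rectangular, then so does the conclusion of \textup{(2)}.
\end{enumerate}
\end{thm}

\section{Proof of Main Theorem I}\label{sec:I}

In this section $f\in P(V)$ is fixed, $E=V^*$ and $\Phi_k:=\Phi_{f,k}$.

\subsection{Reduction to the zero fibre}

\begin{lm}\label{lm:flat}
The map $\Phi_n$ is flat if and only if $\Phi_n^{-1}(0)$ has codimension $D(n)$ in $E^n$. In that case it is surjective.
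\end{lm}
\begin{proof}
The fibre contains $0$, so flatness implies that it has codimension $D(n)$. Conversely, in a weight basis the coordinates of $\Phi_n$ are $D(n)$ homogeneous polynomials of positive degree. If their zero set has codimension $D(n)$, they are part of a homogeneous system of parameters of the polynomial ring $K[E^n]$. They are then algebraically independent, and $K[E^n]$ is a free module over the algebra that they generate. So $\Phi_n$ is faithfully flat.
\end{proof}

\subsection{Adding one vector at a time}\label{ss:chain}

Let $Y$ be an irreducible component of $\Phi_n^{-1}(0)$. It is stable under the connected group $\GL_n$, and since it is closed, under all $n\times n$ matrices. For $0\leq k\leq n$, let $Y_k\subseteq E^k$ be its projection to the first $k$ vectors. Then $Y_k=\{u\mid(u,0)\in Y\}$ is closed and irreducible, and $\Phi_k$ vanishes on it. For $j,k\leq n$, every linear map $K^k\to K^j$ sends $Y_k$ into $Y_j$. Put
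\[
c_0:=0,\qquad c_k:=\codim_{E^k}Y_k-\codim_{E^{k-1}}Y_{k-1}\quad(1\leq k\leq n).
\]
For $k<n$ and $u\in Y_k$, define
\[
F(u):=\{v\in E\mid(u,v)\in Y_{k+1}\}.
\]
This closed set contains $0$. By the theorem on fibre dimensions, each of its components has codimension at most $c_{k+1}$ in $E$, with equality for $u$ in a dense open subset of $Y_k$.

Call $u\in Y_k$ \emph{regular} if $k=0$, or if $F(u_1,\ldots,u_{k-1})$ is smooth of codimension $c_k$ at $u_k$.

\begin{lm}\label{lm:span}
The regular points are dense in $Y_k$. If $k<n$ and $u\in Y_k$ is regular, then the linear span $E'$ of $F(u)$ satisfies
\[
c_k\leq\codim E'\leq c_{k+1}.
\]
In particular, $c_0\leq c_1\leq\cdots\leq c_n$.
\end{lm}
\begin{proof}
The upper bound holds because $E'\supseteq F(u)$. For the other claims we may assume that $k\geq1$. A nonempty open subset of $Y_k$ has dense image in $Y_{k-1}$, so it meets a fibre of pure codimension $c_k$. It then contains a smooth point of that reduced fibre. This proves density.

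If $v\in F(u)$, then $(u_1,\ldots,u_{k-1},u_k+tv)\in Y_k$ for all $t\in K$. So $v$ lies in the tangent space of $F(u_1,\ldots,u_{k-1})$ at $u_k$. For regular $u$ this is a linear space of codimension $c_k$, and we have shown that it contains $E'$.
\end{proof}

\subsection{Relations}

Let $B(k)\subseteq A(k+1)$ be the subspace of those $b$ for which $b_g(u,w)$ is $Q$-linear in the last vector $w$, for all tensors $g$. It is stable under linear changes of $u=(u_1,\ldots,u_k)$, and it has a basis of multihomogeneous elements. For $u\in E^k$, consider the linear map
\[
\rho_u\colon B(k)\to\{\text{$Q$-linear polynomials on }E\},\qquad b\mapsto b_f(u,\cdot).
\]
Its matrix depends polynomially on $u$. A \emph{relation at $u$} is a nonzero element of $\ker\rho_u$.

\begin{lm}\label{lm:relation}
If $c_k<\Delta(k)$, then there is a relation at every regular point of $Y_k$.
\end{lm}
\begin{proof}
For a characteristic power $q$, let $N_q\subseteq P(K^k)^*$ consist of those $a$ such that, for all tensors $g$, the polynomial $a_g$ involves the coordinates of $u_k$ only through their $q$-th powers. Let $N_0$ consist of those $a$ that do not involve $u_k$ at all. Then $\dim N_1=D(k)$ and $\dim N_0=D(k-1)$. Moreover $N_{pQ}=N_0$, since $pQ$ is either zero or greater than $d$.

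For $a\in N_q$, let $\partial_qa\in P(K^{k+1})^*$ be obtained by substituting $u_k+w$ for $u_k$ and taking the part of degree $q$ in $w$. In coordinates, if $a_g=H(u_1,\ldots,u_{k-1},x)$ with $x_i=u_{k,i}^q$, then
\[
(\partial_qa)_g=\sum_i\frac{\partial H}{\partial x_i}\,w_i^q.
\]
Thus $\partial_qa$ is $q$-linear in $w$, and the kernel of $\partial_q$ on $N_q$ is $N_{pq}$. As $K$ is perfect,
\[
B_q:=\{(\partial_qa)^{Q/q}\mid a\in N_q\}\qquad(q\leq Q)
\]
is a linear subspace of $B(k)$ of dimension $\dim N_q-\dim N_{pq}$. The $B_q$ consist of polynomials on $P(K^{k+1})$ of distinct degrees $Q/q$. So their sum $B'$ is direct, and
\[
\dim B'=\dim N_1-\dim N_0=\Delta(k).
\]

Now let $u\in Y_k$ be regular, let $F=F(u_1,\ldots,u_{k-1})$, and let $L$ be the tangent space of $F$ at $u_k$. For $a\in N_q$ we can write $a_f(u_1,\ldots,u_{k-1},v)=h(v)^q$ with $h$ a polynomial on $E$. This polynomial vanishes on $F$, and
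\[
(\partial_qa)_f(u,w)=\big(\mathrm{d}h_{u_k}(w)\big)^q.
\]
Hence $\rho_u$ maps $B'$ into the space of $Q$-linear polynomials that vanish on $L$. That space has dimension $c_k<\dim B'$.
\end{proof}

We next extract polarisations from elements of $B(k)$. For $b\in B(k)$ and a tuple $y=(y_1,\ldots,y_j)$ of vectors in $K^k$, possibly empty, define $b^y\in A(j+1)$ by
\[
b^y_g(v_1,\ldots,v_j,w):=b_g\Big(\sum_iv_i\otimes y_i,\ w\Big).
\]
The \emph{order} of a nonzero $b$ is the largest number of variables involved in a nonzero multihomogeneous component of any $b^y$. Every such component involves $w$, so the order lies between $1$ and $\delta$. If the order is $m$, then by setting the unused variables to zero we find a tuple $y$ of length $m-1$ for which some nonzero component of $b^y$ involves all $m$ variables.

\begin{lm}\label{lm:order}
Let $b\in B(k)$ have order at most $m$, and let $y$ have length $m-1$. Let $\ell$ be a nonzero component of $b^y$ of multidegree $(q_1,\ldots,q_{m-1},Q)$ with all $q_i>0$. Then $\ell$ is a polarisation of order $m$. Moreover, for every $z\in E^k$, the part of multidegree $(q_1,\ldots,q_{m-1})$ in $v$ of
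\[
b_f\Big(z+\sum_iv_i\otimes y_i,\ w\Big)
\]
equals $\ell_f(v,w)$.
\end{lm}
\begin{proof}
The difference $\ell(v_1+v_1',\ldots)-\ell(v_1,\ldots)-\ell(v_1',\ldots)$ is the sum of the components of $b^{(y_1,y)}$ of multidegree $(e,q_1-e,q_2,\ldots,q_{m-1},Q)$ with $0<e<q_1$. These involve $m+1$ variables, so they vanish. Thus $\ell$ is additive in $v_1$, and likewise in each $v_i$. Being nonzero and multihomogeneous, it is a polarisation.

For the second claim, write $z=\sum_iz_i\otimes e_i$ with $e_1,\ldots,e_k$ the standard basis of $K^k$. A component of $b^{(y,e_1,\ldots,e_k)}$ that involves all the $v_i$ and some $z_i$ involves more than $m$ variables, so it vanishes. Hence the part in question does not depend on $z$, and we may take $z=0$.
\end{proof}

\subsection{From codimension to partition rank}

When $G$ is the multilinear form $\tau$ itself, the next lemma is the bound for partition rank in terms of geometric rank due to Cohen and Moshkovitz \cite{CM}; see also \cite{Sch,KLP}. We need to allow lower-order terms and Frobenius twists.

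\begin{lm}\label{lm:taylor}
Let $W,E'\in\Vec$ and let $G(x,w)$ be a polynomial on $W\times E'$ that is $Q$-linear in $w$. Suppose that $\{x\in W\mid G(x,\cdot)=0\}$ has a component of codimension at most $s$. Let $m\geq2$, let $\iota\colon(E')^{m-1}\to W$ be linear, and let $\tau$ be a twisted form on $E'$ with exponents $(q_1,\ldots,q_{m-1},Q)$. Assume that, for every $z\in W$, the part of multidegree $\mathbf{q}=(q_1,\ldots,q_{m-1})$ in $v$ of $G(z+\iota(v),w)$ equals $\tau(v,w)$. Then
\[
\prk(\tau)\leq2^{m-1}s\prod_{i=1}^{m-1}(q_i+1).
\]
\end{lm}
\begin{proof}
Let $z$ be a smooth point of the given component. In the local ring of $W$ at $z$, the ideal of the component is generated by at most $s$ elements $t_\nu$, all vanishing at $z$. Expressing the coefficients of $G(x,\cdot)$ in these generators gives
\[
G(x,w)=\sum_\nu t_\nu(x)\mu_\nu(x,w),
\]
with each $\mu_\nu$ being $Q$-linear in $w$. Substitute $x=z+\iota(v)$, expand as formal power series in $v$, and take the part of multidegree $\mathbf{q}$. With a second subscript denoting the multidegree in $v$, we get
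\begin{equation}\label{eq:taylor}
\tau(v,w)=\sum_\nu\ \sum_{0\neq\mathbf{e}\leq\mathbf{q}}t_{\nu,\mathbf{e}}(v)\,\mu_{\nu,\mathbf{q}-\mathbf{e}}(v,w).
\end{equation}
If all $q_i$ equal $1$, this is a decomposition showing that $\prk(\tau)\leq2^{m-1}s$.

In general, there are at most $s':=s\prod_i(q_i+1)$ polynomials $t_{\nu,\mathbf{e}}$ in \eqref{eq:taylor}. Their common zero set contains the origin, so it has codimension at most $s'$, and $\tau(v,\cdot)=0$ on it. Choose a basis of $E'$ and write
\[
\tau(v,w)=\tilde\tau(v_1^{q_1},\ldots,v_{m-1}^{q_{m-1}},w),
\]
where powers are taken coordinatewise and $\tilde\tau$ is linear in its first $m-1$ arguments. Taking these powers is a finite bijective morphism. Hence $\{v\mid\tilde\tau(v,\cdot)=0\}$ has a component of codimension at most $s'$. Apply the case already treated to $\tilde\tau$, with $G=\tilde\tau$, $W=(E')^{m-1}$ and $\iota=\id$. This gives $\prk(\tau)\leq\prk(\tilde\tau)\leq2^{m-1}s'$.
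\end{proof}

\subsection{Proof of Main Theorem I}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Suppose that (a) fails. By Lemma~\ref{lm:flat}, the fibre $\Phi_n^{-1}(0)$ has a component $Y$ of codimension less than $D(n)$. In the notation of \S\ref{ss:chain}, this says that $\sum_{k=1}^nc_k<\sum_{k=1}^n\Delta(k)$. Fix the least $k\geq1$ with $c_k<\Delta(k)$. Then
\begin{equation}\label{eq:slow}
c_k-c_j\leq\Delta(k)-\Delta(j)\qquad(0\leq j<k).
\end{equation}

\smallskip\noindent\emph{Step 1: a family of relations.}
Let $U\subseteq Y_k$ be the dense open set on which $\rho_u$ has its maximal rank. It is $\GL_k$-stable. It contains a regular point by Lemma~\ref{lm:span}, so by Lemma~\ref{lm:relation} there are relations at all points of $U$. Let $m$ be the largest order of a relation at a point of $U$.

If $m=1$, let $b$ be a relation at $u\in U$. By Lemma~\ref{lm:order}, with $y$ empty, there is a polarisation $\ell$ of order $1$ with $\ell_f=b_f(u,\cdot)=0$. So (b) holds. From now on assume that $m\geq2$, and hence $\delta\geq2$. Put
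\[
r:=\min(k,\delta-1)\geq1,\qquad j:=k-r.
\]

Choose $u^0\in U$, a relation $b^0$ at $u^0$, and $y=(y_1,\ldots,y_{m-1})$ such that $(b^0)^y$ has a nonzero component of multidegree $(q_1,\ldots,q_{m-1},Q)$ with all $q_i>0$. The $y_i$ span a space of dimension at most $r$. After applying one element of $\GL_k$ to $u^0$, $b^0$ and $y$, we may therefore assume that
\begin{equation}\label{eq:y}
y_1,\ldots,y_{m-1}\in\langle e_{j+1},\ldots,e_k\rangle.
\end{equation}
Since $\rho_u$ has constant rank on $U$, Cramer's rule gives a morphism $u\mapsto b(u)\in\ker\rho_u$ on an open neighbourhood $U'\subseteq U$ of $u^0$, with $b(u^0)=b^0$. Shrink $U'$ so that the component of $b(u)^y$ of the above multidegree is nonzero for all $u\in U'$.

The image of $U'$ in $Y_j$ contains a dense open set. So we can fix $u\in U'$ such that $\bar u:=(u_1,\ldots,u_j)$ is regular. Let $\ell$ be the component of $b(u)^y$ just mentioned. By the maximality of $m$, Lemma~\ref{lm:order} applies to $b(u)$, and $\ell$ is a polarisation of order $m$.

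\smallskip\noindent\emph{Step 2: the subspace.}
Let $E'$ be the span of $F(\bar u)$. By Lemma~\ref{lm:span},
\[
c_j\leq\codim E'\leq c_{j+1}\leq c_k<\Delta(n).
\]
Consider the fibre $\Gamma:=\{x\in E^r\mid(\bar u,x)\in Y_k\}$. Each of the $r$ vectors of a point of $\Gamma$ lies in $F(\bar u)$, so $\Gamma\subseteq W:=(E')^r$. Every component of $\Gamma$ has dimension at least
\[
\dim Y_k-\dim Y_j=\sum_{i=j+1}^k(\dim E-c_i)\geq r(\dim E-c_k),
\]
whereas $\dim W\leq r(\dim E-c_j)$. By \eqref{eq:slow}, every component of $\Gamma$ therefore has codimension at most $r(\Delta(k)-\Delta(j))$ in $W$.

\smallskip\noindent\emph{Step 3: making the relation constant.}
Choose a multihomogeneous basis $(b_i)_i$ of $B(k)$, and write $b(\cdot)=\sum_i\gamma_i(\cdot)\,b_i$ with regular functions $\gamma_i$ on $U'$. Let $I$ be the set of indices $i$ for which $b_i$ involves at least one of the variables in positions $j+1,\ldots,k$. Every $b_i$ also involves the last variable $w$. There are at most $d$ characteristic powers up to $Q$, so the count at the end of \S\ref{ss:growth} gives
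\[
|I|\leq dr\big(\Delta(k+1)-\Delta(k)\big).
\]
For $i\notin I$ we have $(b_i)_f(\bar u,x,w)=(b_i)_f(\bar u,0,w)$. This vanishes for $w\in F(\bar u)$, because $\Phi_{j+1}(\bar u,w)=0$. By $Q$-linearity, it vanishes for all $w\in E'$. Hence, on $W\times E'$,
\[
G(x,w):=b(u)_f(\bar u,x,w)=\sum_{i\in I}\gamma_i(u)\,(b_i)_f(\bar u,x,w).
\]
Now consider
\[
Z:=\{x\in\Gamma\mid(\bar u,x)\in U'\text{ and }\gamma_i(\bar u,x)=\gamma_i(u)\text{ for all }i\in I\}.
\]
For $x\in Z$ and $w\in E'$ we have $G(x,w)=b(\bar u,x)_f(\bar u,x,w)=0$. The set $Z$ contains $(u_{j+1},\ldots,u_k)$, and it is cut out from an open subset of $\Gamma$ by $|I|$ equations. So $\{x\in W\mid G(x,\cdot)=0\}$ has a component of codimension at most
\begin{equation}\label{eq:s}
s:=r\big(\Delta(k)-\Delta(k-r)\big)+dr\big(\Delta(k+1)-\Delta(k)\big).
\end{equation}
Since $r<\delta$, we have $s=O(k^{\delta-2})$ by \eqref{eq:growth}.

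\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:y}, the formula $\iota(v):=\sum_iv_i\otimes y_i$ defines a linear map $(E')^{m-1}\to W$. The second part of Lemma~\ref{lm:order} shows that $G$, $\iota$ and $\tau=\ell_f|_{E'}$ satisfy the remaining hypothesis of Lemma~\ref{lm:taylor}. As $q_i\leq d^2$, $m\leq\delta$ and $k\leq n$, we obtain
\begin{equation}\label{eq:final}
\prk(\ell_f|_{E'})\leq(2d^2+2)^{\delta-1}s=O(n^{\delta-2}).
\end{equation}
So (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
We apply Theorem~\ref{thm:I} and view polarisations as morphisms, as in Example~\ref{ex:zero}. In case (b), a nontrivial combination of the components of degree $1$ is zero. In case (c), let $m$ be the order of $\ell$. By semisimplicity there is a linear morphism $\pi\colon T^m\to S_\lambda$, for some $\lambda$, with $\pi\circ\ell\neq0$. By Schur's lemma, $g:=\pi(\ell_f)$ is a nontrivial combination of the $f_i$ with $\lambda_i=\lambda$.

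Write $V=V_0\oplus V_1$, where $V_0$ is the annihilator of $E'$. Then $\ell_f=\tau_0+\tau_1$, where $\tau_1\in V_1^{\otimes m}$ and $\tau_0$ is a sum of tensors with a factor in $V_0$. Restriction to $E'$ kills $\tau_0$ and identifies $V_1$ with $(E')^*$, so $\prk(\tau_1)\leq Cn^{d-2}$. Since $T^a$ is a sum of at most $a!$ Schur functors, we get $\str(\pi(\tau_1))\leq d!\,Cn^{d-2}$.

Decomposing $T^{m-1}$ into Schur functors, we can write $\pi(\tau_0)$ as a sum of terms $\alpha(x\otimes h)$. Here $x$ belongs to a fixed basis of $V_0$, and $\alpha\colon S_{(1)}\otimes S_\mu\to S_\lambda$ is a linear morphism. By Pieri's rule, $\alpha=0$ unless $\mu$ is one of the $\kappa(\lambda)$ partitions obtained by deleting a box from $\lambda$, and then $\alpha$ is unique up to a scalar. Collecting the terms with the same $x$ and $\mu$ gives
\[
\str(\pi(\tau_0))\leq\kappa(\lambda)\dim V_0\leq\kappa(\lambda)\Delta(n).\qedhere
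\]
\end{proof}

\section{Proof of Main Theorem II}\label{sec:II}

\subsection{General tensors}

The lower bounds come from general tensors in slightly too few variables. In a partition rank decomposition, call a product \emph{thick} if both of its factors have order at least $2$.

\begin{lm}\label{lm:general}
There is a constant $C_1$ with the following property. For every $N\geq C_1$ there is a dense open set of $f\in P(K^N)$ such that, for every polarisation $\ell$, of order $m$ say:
\begin{enumerate}
\item if $m=1$, then $\ell_f\neq0$;
\item if $m=2$, then $\ell_f$ vanishes on no subspace of dimension $M\geq3N/4$;
\item if $m\geq3$, then on no subspace of dimension $M\geq C_1\sqrt N$ is $\ell_f$ a sum of at most $\delta!\,M$ thick products.
\end{enumerate}
\end{lm}
\begin{proof}
There are finitely many choices for $m$, the exponents and $M$. Fix them, with $M=N$ in case (1). First fix also $\ell$ and a subspace $E'$ of dimension $M$. Choose coordinates $x_1,\ldots,x_N$ on $K^N$ such that $x_1,\ldots,x_M$ span $E'$. For $S=\{i_1<\cdots<i_m\}\subseteq[M]$, the value $\ell_f(x_{i_1},\ldots,x_{i_m})$ is a nonzero additive polynomial in the component of $f$ in $P(K^N)_S$. Together, these values define a surjective homomorphism of algebraic groups
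\[
P(K^N)\to K^{\binom Mm}.
\]
All its fibres have codimension $\binom Mm$.

The forms on $E'$ that are to be avoided make up a constructible set of dimension at most $\beta$, where $\beta=0$ in cases (1) and (2), and $\beta=2\,\delta!\,M^{m-1}$ in case (3). Indeed, a thick product depends on at most $2M^{m-2}$ parameters. So the $f$ for which the condition fails at $(\ell,E')$ have codimension at least $\binom Mm-\beta$.

The triples $(f,\ell,E')$ for which the condition fails form a constructible set, and $(\ell,E')$ ranges over a variety of dimension at most $\dim A(m)+M(N-M)$. It therefore suffices to check that
\[
\binom Mm>\beta+\dim A(m)+M(N-M).
\]
For $C_1$ large, this is clear in case (1). In case (2) it follows from $\binom M2-M(N-M)\geq M(N/8-1/2)$. In case (3) it follows from $M\geq C_1$ and $MN\leq M^3/C_1^2\leq M^m/C_1^2$.
\end{proof}

\begin{prop}\label{prop:general}
Let $N$ be sufficiently large and let $f\in P(K^N)$ be general. Then $\pstr(f)\geq N/4$. If $P$ has no polarisation of order $2$, then $\pstr(f)\geq N-C_1\sqrt N$. If $p=0$ and $P=S_\lambda$ with $|\lambda|\geq3$, then also $\str(f)\geq N-C_1\sqrt N$.
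\end{prop}
\begin{proof}
Take $f$ as in Lemma~\ref{lm:general}. For $\ell$ of order $1$ we have $\pstr(\ell_f)=\infty$. For $\ell$ of order $m\geq2$, write $\pstr(\ell_f)=c+s$, where $\ell_f$ is a sum of $s$ products on a subspace of dimension $M=N-c$. A product with a factor of order $1$ disappears on the kernel of that factor, and passing to this kernel does not increase $c+s$. So we may assume that all products are thick. If $m=2$, then $s=0$, and hence $c>N/4$. If $m\geq3$, then $M<C_1\sqrt N$ or $s>M$, and in both cases $c+s>N-C_1\sqrt N$. This proves the first two claims.

For the last claim, let $f=\sum_{i=1}^t\alpha_i(g_i\otimes h_i)$ be a strength decomposition, and fix a polarisation $\ell\colon S_\lambda\to T^d$. Realise $S_{\mu_i}$ and $S_{\nu_i}$ as direct summands of tensor powers. Then $\ell\circ\alpha_i$ extends to an endomorphism of $T^d$, which by Schur--Weyl duality is a linear combination of the $d!$ permutations of the factors. Suppose that $c$ of the $t$ terms have a factor of degree $1$. These terms vanish on a subspace $E'$ of dimension $M\geq N-c$, and $\ell_f|_{E'}$ is a sum of at most $d!\,(t-c)$ thick products. As $\delta=d$, we have $M<C_1\sqrt N$ or $t-c>M$. In both cases $t>N-C_1\sqrt N$.
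\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
For $f\in X(V)$, the image of $\Phi_{f,n}$ lies in $X(K^n)$. So this map is not surjective, and Theorem~\ref{thm:I} bounds $\pstr(f)$. By Proposition~\ref{prop:general}, the set $X(K^N)$ is then not dense for large $N$. The closures of the $X(V)$ form the required closed subset.
\end{proof}

\subsection{Proof of Main Theorem II}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Lemma~\ref{lm:flat} and Theorem~\ref{thm:I} give
\[
\sur(n)\leq\fl(n)\leq\Delta(n)+O(n^{\delta-2}).
\]
The upper bounds in (3) follow from Corollary~\ref{cor:zero}, since $\kappa(\lambda)=1$ for rectangular $\lambda$.

For the lower bounds, let $f\in P(K^N)$ be general. If $N=\lceil D(n)/n\rceil-1$, then the source of $\Phi_{f,n}$ has smaller dimension than its target, so the map is not surjective. If $N=\Delta(n)-1$, then $\Phi_{f,n}^{-1}(0)$ contains $\Phi_{f,n-1}^{-1}(0)\times\{0\}$. This set has codimension at most $D(n-1)+N<D(n)$, so the map is not flat. For both choices, $\sqrt N=O(n^{(\delta-1)/2})$, which is $O(n^{\delta-2})$ when $\delta\geq3$. All the lower bounds now follow from Proposition~\ref{prop:general} and \eqref{eq:growth}.

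It remains to justify the second sentence of (2). For symmetric powers, see Example~\ref{ex:sym}. Let $P$ be irreducible and let $\ell$ be a polarisation of order $m$. The sets $\{f\in P(V)\mid\ell_f=0\}$ are additive subgroups, and they are preserved by all $P(\phi)$. Since $P$ is homogeneous of positive degree, they are also stable under scalars. So they form a proper subfunctor, which must be zero. Hence $f\mapsto\ell_f$ is an injective morphism from $P(K^N)$ to a space of dimension $N^m$, for every $N$. This forces $m\geq\delta\geq3$.
\end{proof}

\section{Further examples}\label{sec:ex}

\subsection{Positive characteristic}

The first example shows that the thresholds are governed by $\delta$ and not by the degree of $P$.

\begin{ex}
Let $p\geq3$ and $P(V)=S^2(V)\otimes V^{(1)}$, where $V^{(1)}=\{v^p\mid v\in V\}\subseteq S^p(V)$. This functor has degree $p+2$, and it is irreducible by Steinberg's tensor product theorem. We have $D(n)=n^2(n+1)/2$, so $\delta=3$ and $\fl(n)=\frac32n^2+O(n)$.
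\end{ex}

The second example explains why Corollary~\ref{cor:dich} is not phrased in terms of smaller functors. In \cite{BDDE}, a functor $R$ is smaller than $P$ if, in the highest degree in which they differ, the part of $R$ is a quotient of the part of $P$.

\begin{ex}
Let $p=2$, let $P(V)\subseteq V\otimes V$ be the space of symmetric bilinear forms on $V^*$, and let $X\subsetneq P$ be the irreducible subfunctor of alternating forms. A tensor outside $X$ specialises to $x\otimes x$ for any vector $x$, and
\[
(x+y)\otimes(x+y)-x\otimes x-y\otimes y
\]
is a nonzero element of $X$ when $x,y$ are independent. So every nonzero subfunctor of $P$ contains $X$. It follows that $\dim R(K^N)=O(N)$ for every $R$ smaller than $P$. As $\dim X(K^N)=\binom N2$, finitely many images of such functors cannot cover $X$. In Theorem~\ref{thm:I}, the subset $X$ is detected by the polarisation $\ell_f(v)=f(v,v)$ of order $1$.
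\end{ex}

\subsection{Homogeneous polynomials}

\begin{ex}
Let $p=0$ and $d\geq3$. By Corollary~\ref{cor:zero}, there is a constant $C_d$ such that $\Phi_{f,n}$ is flat and surjective for every form $f\in S^d(K^N)$ with
\[
\str(f)\geq\binom{n+d-2}{d-1}+C_d\,n^{d-2}.
\]
The maps of rank $n$ in its zero fibre form a $\GL_n$-bundle over the variety of projective $(n-1)$-planes on the hypersurface $f=0$. So every component of that variety has the expected dimension $n(N-n)-\binom{n+d-1}{d}$. No smoothness assumption on the hypersurface is needed.
\end{ex}

For surjectivity alone, Theorem~\ref{thm:II} places the strength threshold for forms between $(1-o(1))n^{d-1}/d!$ and $(1+o(1))n^{d-1}/(d-1)!$. Equivalently, for a given large strength it determines the largest $n$ for which surjectivity is guaranteed up to a factor $d^{1/(d-1)}+o(1)$, and $d^{1/(d-1)}\leq\sqrt3$. Any improvement of the upper bound must deal with maps that are not flat.

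\begin{que}\label{q:const}
Let $P$ be irreducible with $\delta\geq3$. Is $\sur(n)=(1+o(1))D(n)/n$?
\end{que}

\begin{thebibliography}{BDDE}

\bibitem[BL]{BL} B.~Baily and A.~Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem[BR]{BR} R.~Beheshti and E.~Riedl, \emph{Linear subspaces of hypersurfaces}, Duke Math. J. \textbf{170} (2021).

\bibitem[BDDE]{BDDE} A.~Bik, A.~Danelon, J.~Draisma and R.~H.~Eggermont, \emph{Universality of high-strength tensors}, Vietnam J. Math. \textbf{50} (2022); arXiv:2105.00016.

\bibitem[BDE]{BDE} A.~Bik, J.~Draisma and R.~H.~Eggermont, \emph{Polynomials and tensors of bounded strength}, Commun. Contemp. Math. \textbf{21} (2019); arXiv:1805.01816.

\bibitem[BDS]{BDS} A.~Bik, J.~Draisma and A.~Snowden, \emph{The geometry of polynomial representations in positive characteristic}, arXiv:2406.07415.

\bibitem[CY]{CY} Q.~Chen and K.~Ye, \emph{Bounds for geometric rank in terms of subrank}, arXiv:2506.16132.

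\bibitem[CM]{CM} A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. \textbf{172} (2023).

\bibitem[DS]{DS} A.~Danelon and A.~Snowden, \emph{The fundamental theorems of invariant theory for linearly oligomorphic groups}, arXiv:2607.08485.

\bibitem[HMP]{HMP} J.~Harris, B.~Mazur and R.~Pandharipande, \emph{Hypersurfaces of low degree}, Duke Math. J. \textbf{95} (1998).

\bibitem[KLP]{KLP} D.~Kazhdan, A.~Lampert and A.~Polishchuk, \emph{Schmidt rank and singularities}, Ukrainian Math. J. \textbf{75} (2024).

\bibitem[KZ]{KZ} D.~Kazhdan and T.~Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. \textbf{30} (2020), 1063--1096; arXiv:1902.00767.

\bibitem[Sch]{Sch} W.~M.~Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985).

\bibitem[St]{St} J.~M.~Starr, \emph{Fano varieties and linear sections of hypersurfaces}, arXiv:math/0607133.

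\end{thebibliography}

\end{document}
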